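\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On coincidences between nested Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Beatty sequence, floor function, equidistribution, coNP-completeness}

\begin{abstract}
We study when two sequences of the form $\fl{\cdots\fl{\fl{n\alpha_1}\alpha_2}\cdots\alpha_d}$ are equal. If $1,\alpha_1,\alpha_1\alpha_2,\dots,\alpha_1\cdots\alpha_d$ are linearly independent over $\Q$, we show that the sequence has no other representation of depth at most $d$. This proves a conjecture of Graham and O'Bryant, previously known for $d\le 3$. For rational multipliers we show that deciding equality is coNP-complete, even if every multiplier is one of $2,3,\frac12,\frac13$. This answers a question left open by Ibarra, Leininger and Moran in 1982. We end by listing all identities between sums of homogeneous Beatty sequences.
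\end{abstract}

\maketitle

\section{Introduction and statement of results}

We write $\N$ for the set of positive integers. For real $x$, we let $\fl{x}$ be the largest integer not exceeding $x$, and put $\{x\}=x-\fl{x}$ and $e(x)=e^{2\pi i x}$.

\begin{defn}
For $\alpha=(\alpha_1,\dots,\alpha_d)\in\R^d$ and $n\in\N$, set
\begin{equation}
F_\alpha(n):=\fl{\cdots\fl{\fl{n\alpha_1}\alpha_2}\cdots\alpha_d}.
\end{equation}
We call $F_\alpha$ a \emph{nested Beatty sequence} of \emph{depth} $d$, with \emph{multipliers} $\alpha_i$. The sequences of depth one are the usual homogeneous Beatty sequences.
\end{defn}

\begin{defn}
The \emph{partial products} of $\alpha$ are $P_0=1$ and $P_i=\alpha_1\cdots\alpha_i$, $1\le i\le d$. We say that $\alpha$ is \emph{independent} if $P_0,\dots,P_d$ are linearly independent over $\Q$. The partial products of a second vector $\beta\in\R^\ell$ will always be called $Q_0,\dots,Q_\ell$.
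\end{defn}

Almost every vector is independent. Explicit examples are vectors of square roots of distinct primes. Our subject is the following problem of Graham and O'Bryant \cite{GO}, which grew out of Research Problem 3.50 in \cite{GKP}.

\begin{prob}\label{prob}
For which $\alpha\in\R^d$ and $\beta\in\R^\ell$ is $F_\alpha(n)=F_\beta(n)$ for all $n\in\N$?
\end{prob}

Let us recall what is known. Fraenkel \cite{F} found identities satisfied by iterated floors with algebraic multipliers. Lagarias, Murayama and Richman \cite{LMR} determined when two maps $x\mapsto\fl{\alpha x}$ of a real variable commute, and the corresponding inequality is studied in \cite{LR}. In the much larger class of generalised polynomials, Leibman \cite{L} gave a canonical form which detects equality outside a set of density zero, while Adamczewski and Konieczny \cite{AK} showed that equality everywhere is undecidable. Concerning Problem \ref{prob} itself, the following is proposed in \cite{GO}.

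\begin{conj}[Graham, O'Bryant]\label{conj}
If $\alpha,\beta\in[0,1)^d$ are both independent and $F_\alpha=F_\beta$, then $\alpha=\beta$.
\end{conj}

The cases $d=2,3$ are due to Rasmussen, whose proofs appear, with a correction, in \cite{GO}. Graham and O'Bryant ask for an extension to $d>3$, for a weaker independence hypothesis, and for a version with arbitrary real multipliers. Our first main theorem supplies all three. Nothing at all is assumed about $\beta$.

\begin{thm}\label{main1}
Let $\alpha\in\R^d$ be independent and let $\beta\in\R^\ell$. Suppose that $F_\alpha(n)=F_\beta(n)$ for all $n$ in a set of asymptotic density one. Then $\ell\ge d$, and if $\ell=d$ then $\beta=\alpha$. In particular, Conjecture \ref{conj} is true.
\end{thm}

Representations of depth $\ell>d$ do exist. When $d=1$ and the multipliers are positive, they can be listed.

\begin{thm}\label{depthone}
Let $\gamma>0$ be a real number which is not an integer, and let $\beta\in\R^\ell$ have positive entries. Then $F_\beta(n)=\fl{n\gamma}$ for all $n\in\N$ if and only if there are non-negative integers $a_j,b_j$, with $(a_0,b_0)=(1,0)$ and $(a_\ell,b_\ell)=(0,1)$, such that
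\begin{equation}\label{farey}
Q_j=a_j+b_j\gamma \quad\text{and}\quad a_{j-1}b_j\ge a_jb_{j-1},\qquad j=1,\dots,\ell.
\end{equation}
\end{thm}

For $\ell=2$ this condition has the same shape as the one in \cite[Theorem 1.2]{LR}. It shows, for instance, that the vectors $(\gamma+k,\,\gamma/(\gamma+k))$, $k\in\N$, all give the same sequence. So the conclusion of Theorem \ref{main1} can fail as soon as the partial products satisfy one linear relation.

At the opposite extreme are rational multipliers. Graham and O'Bryant regard this as the hardest case of Problem \ref{prob}. They report many sporadic solutions, such as $F_{(3/7,\,2/9)}=F_{(1/3,\,2/7)}$, and offer no conjecture about their structure. The same objects had been studied earlier by Ibarra, Leininger and Moran \cite{ILM} under the name of \emph{simple arithmetic expressions}. Such an expression applies to a single non-negative integer a string of multiplications and integer divisions by positive integer constants. These authors gave a polynomial-time equivalence test for a large subclass, and proved that it is NP-complete to decide whether two expressions differ at some point below a given bound. They left the unrestricted problem open.

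\begin{ques}[Ibarra, Leininger, Moran]\label{ilm}
Can one decide in polynomial time whether two simple arithmetic expressions define the same function? Equivalently, can one do so for two nested Beatty sequences with positive rational multipliers?
\end{ques}

Our second main theorem says that the answer is no, unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{main2}
The problem of deciding whether $F_\alpha=F_\beta$, given vectors $\alpha,\beta$ of positive rationals, is coNP-complete. It remains so when all multipliers are required to lie in the set $\{2,3,\frac12,\frac13\}$.
\end{thm}

It follows that, unless $\mathrm{NP}=\mathrm{coNP}$, the rational solutions of Problem \ref{prob} admit no description by short and efficiently checkable certificates, such as the integers $a_j,b_j$ of Theorem \ref{depthone}.

Section 2 sets up notation, records the equidistribution results we need and proves Theorem \ref{depthone}. Theorem \ref{main1} is proved in Section 3 and Theorem \ref{main2} in Section 4. Section 5 answers the companion problem in \cite{GO}, where the Beatty sequences are added rather than composed. Section 6 describes what remains open.

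\section{Preliminaries and proof of Theorem \ref{depthone}}

Let $\alpha\in\R^d$ have non-zero entries. Given $n$, put $m_0=t_0=n$ and
\begin{equation}
m_i:=\fl{\alpha_im_{i-1}},\qquad x_i:=\{\alpha_im_{i-1}\},\qquad t_i:=m_i/P_i,\qquad i=1,\dots,d.
\end{equation}
Thus $m_d=F_\alpha(n)$ and $t_i=t_{i-1}-x_i/P_i$. Summing, we get
\begin{equation}\label{basic}
nP_j-m_j=P_j\sum_{i=1}^{j}\frac{x_i}{P_i},\qquad j=0,\dots,d.
\end{equation}
In particular $F_\alpha(n)=nP_d+O(1)$, which is also trivially true if some multiplier is zero. When working with $\beta$ we use the same symbols $m_i,x_i,t_i$, with $Q_i$ in place of $P_i$.

For positive multipliers it is helpful to think in terms of rounding functions, as in \cite{LR}. For $\lambda>0$ let
\begin{equation}
R_\lambda(t):=\lambda\fl{t/\lambda}
\end{equation}
be the largest element of $\lambda\Z$ not exceeding $t$. Then $t_i=R_{1/P_i}(t_{i-1})$.

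We use Weyl's theorem in the following form; see \cite{KN}.

\begin{lem}\label{weyl}
Let $1,\theta_1,\dots,\theta_r$ be linearly independent over $\Q$. As $n$ runs through any infinite arithmetic progression in $\N$, the point $(\{n\theta_1\},\dots,\{n\theta_r\})$ is equidistributed in $[0,1)^r$. That is, the averages of any Riemann integrable function over these points tend to its integral.
\end{lem}

\begin{lem}\label{xequi}
If $\alpha$ is independent, then $x(n)=(x_1,\dots,x_d)$ is equidistributed in $[0,1)^d$.
\end{lem}

\begin{proof}
Let $A$ be the lower triangular matrix with entries $A_{ji}=P_j/P_i$ for $i\le j$. By \eqref{basic},
\[
n(P_1,\dots,P_d)\equiv Ax(n)\pmod{\Z^d}.
\]
The diagonal entries of $A$ equal $1$. Solving for one coordinate at a time, we see that $x\mapsto Ax \bmod \Z^d$ is a bijection from $[0,1)^d$ to $\R^d/\Z^d$. It takes each box to a Jordan measurable set of the same volume. Now apply Lemma \ref{weyl} to $P_1,\dots,P_d$.
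\end{proof}

\begin{proof}[Proof of Theorem \ref{depthone}]
Write $m=\fl{n\gamma}$. Suppose that $a_j,b_j$ are any integers, with the prescribed values at $j=0$ and $j=\ell$, for which $Q_j=a_j+b_j\gamma$. Put
\begin{equation}\label{sj}
w_j:=\frac{b_j}{Q_j},\qquad s_j:=\frac{a_jn+b_jm}{Q_j}=n-w_j\{n\gamma\}.
\end{equation}
The inequalities in \eqref{farey} are equivalent to
\begin{equation}\label{mono}
0=w_0\le w_1\le\cdots\le w_\ell=1/\gamma.
\end{equation}
These in turn force $b_j=Q_jw_j$ and $a_j=Q_j(1-\gamma w_j)$ to be non-negative.

If \eqref{mono} holds, then the $s_j$ are non-increasing and $s_j\in Q_j^{-1}\Z$. Since $t_0=s_0$, induction gives $t_j\ge s_j$. Hence $m/\gamma\le t_\ell\le n$, and so $m_\ell=m$. This proves sufficiency.

Conversely, let $F_\beta(n)=\fl{n\gamma}$ for all $n$. Then $Q_\ell=\gamma$ and
\begin{equation}\label{squeeze}
n=t_0\ge t_1\ge\cdots\ge t_\ell=m/\gamma.
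\end{equation}
It is enough to find integers $a_j,b_j$ as in the first paragraph, and a single $n$ with $\{n\gamma\}>0$, such that $m_j=a_jn+b_jm$ for every $j$. For then $t_j=s_j$, and \eqref{mono} follows from \eqref{sj} and \eqref{squeeze}.

First let $\gamma$ be irrational. By \eqref{squeeze},
\[
0\le nQ_j-m_j\le Q_j\{n\gamma\}/\gamma.
\]
So we cannot have $\{n\gamma\}\to0$ and $\{nQ_j\}\to\frac12$ along a sequence of $n$. By Lemma \ref{weyl}, it follows that $Q_j=a_j+b_j\gamma$ with rational $a_j,b_j$. Let $M$ be a common denominator of all these numbers. Then
\[
a_jn+b_jm-m_j=(nQ_j-m_j)-b_j\{n\gamma\}
\]
lies in $M^{-1}\Z$, and so it vanishes whenever $\{n\gamma\}$ is small enough. By Lemma \ref{weyl} applied to $\gamma/M$, we can make $\{n\gamma\}$ arbitrarily small while prescribing $(n,m)$ modulo $M$. The choices $(1,0)$ and $(0,1)$ show that $a_j,b_j\in\Z$.

Now let $\gamma=p/q$ in lowest terms, with $q\ge2$. Taking $n=q$ in \eqref{squeeze} shows that $qQ_j\in\Z$. Next choose $n$ with $np\equiv1\pmod q$, so that $np-mq=1$. The system
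\[
a_jq+b_jp=qQ_j,\qquad a_jn+b_jm=m_j
\]
has determinant $-1$, and its solution gives the required integers.
\end{proof}

\section{The independent case -- proof of Theorem \ref{main1}}

Rasmussen's approach, as described in \cite{GO}, is to compute moments of the difference $nP_d-F_\alpha(n)$ and solve the resulting polynomial equations. We work with the same difference, but take its characteristic function and twist it by an additive character of $n$. The zeros of the resulting function form a union of arithmetic progressions. Their common differences give the numbers $|P_i|$, and the way they move under twisting gives the order of these numbers.

For a vector $\alpha$ with non-zero entries, put
\begin{equation}
E_\alpha(n):=n-\frac{F_\alpha(n)}{P_d}=\sum_{i=1}^d\frac{x_i}{P_i}.
\end{equation}
For real $s,\theta$ define, when the limit exists,
\begin{equation}
\Phi_\alpha(s,\theta):=\lim_{N\to\infty}\frac1N\sum_{n=1}^N e\bigl(sE_\alpha(n)-n\theta\bigr).
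\end{equation}
We shall also need the entire function
\begin{equation}
\psi(u):=\int_0^1e(ux)\,dx=e(u/2)\,\frac{\sin\pi u}{\pi u}.
\end{equation}
Its zeros are the non-zero integers, they are all simple, and $\psi(-u)=e(-u)\psi(u)$.

\begin{lem}\label{product}
Let $\alpha$ be independent, let $0\le j\le d$ and let $\theta\in P_j\Z$. Then
\begin{equation}\label{prod}
\Phi_\alpha(s,\theta)=\prod_{i=1}^{j}\psi\Bigl(\frac{s-\theta}{P_i}\Bigr)\prod_{i=j+1}^{d}\psi\Bigl(\frac{s}{P_i}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Multiplying \eqref{basic} by the integer $\theta/P_j$ gives $n\theta\equiv\theta\sum_{i\le j}x_i/P_i\pmod 1$. Hence
\[
e\bigl(sE_\alpha(n)-n\theta\bigr)=\prod_{i\le j}e\Bigl(\frac{s-\theta}{P_i}\,x_i\Bigr)\prod_{i>j}e\Bigl(\frac{s}{P_i}\,x_i\Bigr),
\]
and the result follows from Lemma \ref{xequi}.
\end{proof}

\begin{lem}\label{vanish}
Let $\beta\in\R^\ell$ have non-zero entries, and let $W$ be the $\Q$-linear span of $Q_0,\dots,Q_\ell$. If $\theta\notin W$, then $\Phi_\beta(s,\theta)=0$ for every $s$.
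\end{lem}

\begin{proof}
Choose a basis $1,\omega_1,\dots,\omega_r$ of $W$ and $M\in\N$ such that every $Q_j$ lies in $M^{-1}\Z+\Z\omega_1+\cdots+\Z\omega_r$. Restrict $n$ to one residue class modulo $M$, and put $z=(\{n\omega_1\},\dots,\{n\omega_r\})$. There are affine functions $L_j$ with $nQ_j\equiv L_j(z)\pmod 1$. By \eqref{basic},
\[
x_j=\Bigl\{L_j(z)-Q_j\sum_{i<j}\frac{x_i}{Q_i}\Bigr\}.
\]
By induction on $j$, the number $x_j$ is therefore a function of $z$ which is affine on each piece of a finite partition of $[0,1)^r$ into convex polyhedral sets. So $e(sE_\beta(n))=h(z)$ for some Riemann integrable $h$. Since $1,\omega_1,\dots,\omega_r,\theta$ are linearly independent over $\Q$, Lemma \ref{weyl} shows that the mean of $h(z)e(-n\theta)$ over our residue class is $\int h\cdot\int_0^1e(-y)\,dy=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Comparing growth rates gives $Q_\ell=P_d\ne0$. So no $\beta_j$ is zero, and $E_\alpha=E_\beta$ on a set of density one. Hence $\Phi_\alpha=\Phi_\beta$ wherever either is defined. We denote the common function by $\Phi$.

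\medskip
\emph{Step 1: the depth.} For each $j$, Lemma \ref{product} shows that $\Phi(s,P_j)$ is not identically zero in $s$. By Lemma \ref{vanish}, $P_j\in W$. Thus
\[
d+1\le\dim W\le\ell+1,
\]
and $\ell\ge d$. Assume from now on that $\ell=d$. Then $\dim W=d+1$, so $\beta$ is independent and Lemma \ref{product} applies to it also.

\medskip
\emph{Step 2: the absolute values.} Take $j=0$ and $\theta=0$ in \eqref{prod}, for both $\alpha$ and $\beta$. Counting positive zeros with multiplicity, we obtain an equality of multisets
\begin{equation}
\bigcup_{i=1}^d|P_i|\,\N=\bigcup_{i=1}^d|Q_i|\,\N.
\end{equation}
The least element is both $\min|P_i|$ and $\min|Q_i|$. Remove the progression it generates from each side, and repeat. This yields a permutation $\sigma$ of $\{1,\dots,d\}$ such that $Q_{\sigma(i)}=\pm P_i$ for all $i$.

\medskip
\emph{Step 3: the order.} Let $i,j\in\{1,\dots,d\}$ be distinct, and put $s=P_i$, $\theta=P_j$ in \eqref{prod}. By independence, $(P_i-P_j)/P_k$ is never an integer, and $P_i/P_k$ is an integer only for $k=i$, when it equals $1$. Therefore
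\[
\Phi(P_i,P_j)=0\iff i>j.
\]
Since $P_i=\pm Q_{\sigma(i)}$ and $P_j=\pm Q_{\sigma(j)}$, the same argument applied to $\beta$ gives
\[
\Phi(P_i,P_j)=0\iff\sigma(i)>\sigma(j).
\]
So $\sigma$ is increasing, and hence is the identity.

\medskip
\emph{Step 4: the signs.} Let $I$ be the set of $i$ for which $Q_i=-P_i$. Compare the two product formulas for $\Phi(s,P_j)$, using $\psi(-u)=e(-u)\psi(u)$. We find that
\[
s\sum_{i\in I}\frac1{P_i}-P_j\sum_{i\in I,\ i\le j}\frac1{P_i}\in\Z
\]
for all real $s$ outside a discrete set. It follows that
\begin{equation}\label{signs}
\sum_{i\in I}\frac1{P_i}=0\qquad\text{and}\qquad \sum_{i\in I,\ i\le j}\frac{P_j}{P_i}\in\Z,\quad j=1,\dots,d.
\end{equation}
Suppose $I$ is not empty. By the first relation it has at least two elements. Let $i<j$ be the two smallest. The second relation then says that $P_j/P_i+1\in\Z$, contrary to independence. Hence $Q_i=P_i$ for all $i$, that is, $\beta=\alpha$.
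\end{proof}

\section{The rational case -- proof of Theorem \ref{main2}}

Membership of coNP is straightforward. Let $M$ be the product of the denominators of all the $\alpha_i$ and $\beta_j$. Every $MP_i$ is an integer, so $F_\alpha(n+M)=F_\alpha(n)+F_\alpha(M)$, and likewise for $\beta$. If the two sequences differ, they therefore differ at some $n\le M$. Such an $n$ is a certificate of polynomial size which can be checked in polynomial time.

For hardness we use the feedback arc set problem, shown to be NP-complete by Karp \cite{K}. An instance is a loopless directed graph $G$, with vertices $1,\dots,v$ and $q\ge1$ arcs, together with an integer $0\le k\le q$. One asks whether $G$ can be made acyclic by deleting at most $k$ arcs. We shall construct two nested Beatty sequences which differ if and only if the answer is yes.

The idea is to attach to each vertex a lattice of spacing very close to $1$. Near a given point, each of these lattices looks like a translate of $\Z$, and the translates can occur in any order. Rounding to two of the lattices in succession then tests whether an arc goes forwards in that order.

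\medskip
\emph{Chains of roundings.} Let $\rho_0,\dots,\rho_L$ be numbers of the form $2^a3^b$ with $a,b\in\Z$. The map
\begin{equation}\label{chain}
n\longmapsto\rho_L^{-1}\,R_{\rho_L}\cdots R_{\rho_1}(\rho_0n)
\end{equation}
is the nested Beatty sequence with multipliers $\rho_{j-1}/\rho_j$. Here and below, juxtaposition of maps means composition, read from right to left. Recall that $\fl{\fl{x/c}/c'}=\fl{x/(cc')}$ for $c,c'\in\N$. So each multiplier may be replaced by a string of $2$'s and $3$'s followed by a string of $\frac12$'s and $\frac13$'s. It is thus enough to construct two chains \eqref{chain} whose lengths and exponents are polynomially bounded.

\medskip
\emph{The parameters.} Let $B$ be the least power of $3$ with $B\ge30(v+q)$, and put
\[
C:=B/3,\qquad \delta:=1/B.
\]
By Dirichlet's approximation theorem, there are integers $1\le a\le B^6$ and $b\ge0$ with $|a\log_32-b|<B^{-6}$. They can be found by direct search in polynomial time. Define
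\begin{equation}
\lambda_i:=\Bigl(\frac{2^a}{3^b}\Bigr)^{Bi}\quad(1\le i\le v),\qquad
\kappa:=\frac{B}{2^B},\qquad
\eta:=\Bigl(\frac23\Bigr)^{w},\quad w:=aBv.
\end{equation}
Then $|\log_3\lambda_i|<B^{-4}$, so
\begin{equation}\label{near}
|\lambda_iy-y|<\delta/4\qquad\text{for }0\le y\le2B.
\end{equation}
Also $\kappa<\delta$ and, since $B$ is odd, $\kappa\Z\cap\delta\Z=B\Z$. Our building blocks are
\begin{equation}
K:=R_1R_\eta,\quad S:=R_\delta R_\kappa R_\delta,\quad U:=R_1S,\quad H_{ij}:=R_1SR_{\lambda_j}SR_{\lambda_i}S.
\end{equation}
Let $H$ be the composition, in any fixed order, of the maps $H_{ij}$ over the $q$ arcs $(i,j)$ of $G$. The two chains are
\begin{equation}
X:=R_C\,U^{C-1-q-k}\,H\,K,\qquad Y:=R_C\,U^{C}\,K,
\end{equation}
both applied to $Bn$. Both have $\rho_0=B$ and end with $R_C$, and their lengths and exponents are polynomial in $B$. We must show that $X(Bn)\ne Y(Bn)$ for some $n$ if and only if $(G,k)$ is a yes-instance.

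\medskip
\emph{The effect of the building blocks.} If $2^w\mid n$, then $Bn$ lies in every lattice we have used, so $X(Bn)=Y(Bn)=Bn$. Assume from now on that $2^w\nmid n$. We describe a point $t$ by its \emph{lag} $Bn-t$. Rounding can only increase the lag, and $R_1$ rounds the lag up to an integer.

Since $Bn\notin\eta\Z$ and $\eta<1$, the point $K(Bn)$ has lag $1$. Next let $t$ have lag in $[1,B-1]$. Then $R_\delta(t)$ has lag in $(0,B)$, so it lies in $\delta\Z\setminus B\Z$ and hence not in $\kappa\Z$. As $\kappa<\delta$, we get $S(t)=R_\delta(t)-\delta$. Thus, for lags in $[1,B-1]$,
\begin{equation}\label{shift}
S\text{ increases the lag by an amount in }[\delta,2\delta).
\end{equation}
In particular, $U$ increases an integer lag in this range by exactly $1$.

Define the \emph{phase} of vertex $i$ to be $\varphi_i:=\{Bn/\lambda_i\}$. The points of $\lambda_i\Z$ have lags $\lambda_i(h+\varphi_i)$, $h\in\Z$. In the range which concerns us, \eqref{near} shows that this lag is within $\delta/4$ of $h+\varphi_i$.

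\begin{claim}\label{cost}
Apply $H_{ij}$ to a point with integer lag $r\in[1,C]$. Then the lag increases by $1$, $2$ or $3$. Call this increase the cost.
\begin{enumerate}
\item[(i)] If the cost is $1$, then $\varphi_i<\varphi_j$.
\item[(ii)] Suppose $\varphi_i,\varphi_j\in[3\delta,1-3\delta]$. Then the cost is at most $2$, and it equals $1$ if $\varphi_j\ge\varphi_i+3\delta$.
\end{enumerate}
\end{claim}

\begin{proof}
Before the final $R_1$, the total increase is positive and less than $6\delta+\lambda_i+\lambda_j<3$. This gives the first assertion. Let $r+p$ and $r+p'$ be the lags immediately after $R_{\lambda_i}$ and $R_{\lambda_j}$ respectively.

(i) If the cost is $1$, then \eqref{shift} gives
\[
\delta\le p,\qquad p+\delta\le p',\qquad p'\le1-\delta.
\]
Now $p$ is within $\delta/4$ of an element of $\varphi_i+\Z$. That element lies in $(0,1)$, so it is $\varphi_i$. Likewise $|p'-\varphi_j|<\delta/4$. Hence $\varphi_j-\varphi_i>\delta/2$.

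(ii) After the first $S$ the lag is less than $r+2\delta$. Some point of $\lambda_i\Z$ has lag within $\delta/4$ of $r+\varphi_i\ge r+3\delta$, so $p<\varphi_i+\delta/4$. After the second $S$ the lag is therefore less than $r+\varphi_i+9\delta/4$. Put $y=\varphi_j$ if $\varphi_j\ge\varphi_i+3\delta$, and $y=1+\varphi_j$ otherwise. In both cases $y\ge\varphi_i+3\delta$, and some point of $\lambda_j\Z$ has lag within $\delta/4$ of $r+y$. Hence $p'<y+\delta/4$, and after the third $S$ the lag is less than $r+y+9\delta/4$. This is below $r+1$ in the first case and below $r+2$ in the second.
\end{proof}

\begin{claim}\label{phases}
For every permutation $\pi$ of $\{1,\dots,v\}$ there is an $n\in\N$, not divisible by $2^w$, such that
\begin{equation}\label{target}
4\pi(i)\delta\le\varphi_i<(4\pi(i)+1)\delta,\qquad i=1,\dots,v.
\end{equation}
\end{claim}

\begin{proof}
We have $\varphi_i=\{nB3^{bBi}/2^{aBi}\}$, which depends only on $n$ modulo $2^{aBi}$. Suppose $n$ has been fixed modulo $2^{aB(i-1)}$. Since $B3^{bBi}$ is odd, the values of $\varphi_i$ still available form a full coset of $2^{-aB}\Z$ in $\R/\Z$. As $2^{-aB}<\delta$, one of them satisfies \eqref{target}. So we can deal with $i=1,\dots,v$ in turn. Finally, $\varphi_1\ne0$ implies that $2^w\nmid n$.
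\end{proof}

\emph{Conclusion of the proof.} Let $T(n)$ be the total cost of the $q$ arcs when $H$ is applied to $K(Bn)$. Since $1+3q\le C$, Claim \ref{cost} applies at each arc, and $q\le T(n)\le3q$. Just before the final rounding in $X$, the lag is
\[
C+T(n)-q-k\in(0,2C].
\]
As $Bn\in C\Z$, the map $R_C$ rounds this up to a multiple of $C$. So $X(Bn)$ has lag $C$ if $T(n)\le q+k$, and lag $2C$ otherwise. The lag of $Y(Bn)$ is $C+1$ rounded up, namely $2C$. Hence the two chains differ at $n$ if and only if $T(n)\le q+k$.

If $T(n)\le q+k$ for some $n$, then all but at most $k$ arcs have cost $1$. By Claim \ref{cost}(i) the phase strictly increases along these arcs, so they form an acyclic graph.

Conversely, suppose that deleting at most $k$ arcs makes $G$ acyclic. Choose $\pi$ so that $\pi(i)<\pi(j)$ for every remaining arc $(i,j)$, and take $n$ from Claim \ref{phases}. The phases then lie in $[3\delta,1-3\delta]$ and are more than $3\delta$ apart. By Claim \ref{cost}(ii), each remaining arc costs $1$ and each deleted arc costs at most $2$. So $T(n)\le q+k$, and Theorem \ref{main2} is proved. \qed

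\begin{rem}
One constant would not suffice. If all multipliers are integer powers of a single integer, then the lattices $P_i^{-1}\Z$, $0\le i\le d$, are nested. The whole chain then amounts to one rounding, to the coarsest of them, and equality is easy to test.
\end{rem}

\section{Sums of Beatty sequences}

The other problem posed at the end of \cite{GO} is to find all $\alpha_i,\beta_j\in[0,1)$ such that
\begin{equation}\label{sums}
\sum_{i=1}^d\fl{n\alpha_i}=\sum_{j=1}^\ell\fl{n\beta_j}\qquad\text{for all }n\in\N.
\end{equation}
That such identities force the parameters to pair off is not a new observation. For irrational parameters it follows from Theorem 1.8 of Hegarty \cite{H}, and for rationals with a single denominator it underlies the work of Morrison and Stevens \cite{MS}. We give a short argument which covers all parameters at once.

For $\theta\in(0,1)$, let $\nu(\theta)$ be the number of $i$ with $\alpha_i=\theta$ minus the number of $j$ with $\beta_j=\theta$. Let $\operatorname{den}\theta$ be the reduced denominator of $\theta$, or $\infty$ if $\theta$ is irrational.

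\begin{thm}\label{sumthm}
The identity \eqref{sums} holds if and only if
\begin{enumerate}
\item[(i)] $\nu(\theta)=\nu(1-\theta)$ for every $\theta\in(0,1)$, and
\item[(ii)] $c_q:=\sum_{\operatorname{den}\theta=q}\nu(\theta)$ vanishes for every $q\in\{2,3,\dots\}\cup\{\infty\}$.
\end{enumerate}
\end{thm}

\begin{proof}
If (i) holds, the difference of the two sides of \eqref{sums} is
\[
\frac12\sum_\theta\nu(\theta)\bigl(\fl{n\theta}+\fl{n(1-\theta)}\bigr).
\]
The bracket equals $n$ if $n\theta\in\Z$ and $n-1$ otherwise. It thus depends on $\theta$ only through $\operatorname{den}\theta$, and (ii) makes the sum vanish.

Now assume \eqref{sums}. Comparing growth rates gives $\sum\nu(\theta)\theta=0$, and so $\sum\nu(\theta)\{n\theta\}=0$. Let $((x))=\{x\}-\frac12$ for $x\notin\Z$, and $((x))=0$ for $x\in\Z$. Then $A(n)+\frac12D(n)=0$ for all $n\in\N$, where
\[
A(n):=\sum_\theta\nu(\theta)((n\theta)),\qquad D(n):=\sum_{\theta:\ n\theta\notin\Z}\nu(\theta).
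\]
By the pigeonhole principle there is a sequence of integers $N\to\infty$, divisible by all the finite denominators involved, along which $N\theta\to0\pmod 1$ whenever $\nu(\theta)\ne0$. For fixed $n$ we have $A(N-n)\to-A(n)$, while $D(N-n)=D(n)$. Hence $A(n)=D(n)=0$ for every $n$.

From $D(1)-D(n)=\sum_{q\mid n,\,q\ge2}c_q$ we get $c_q=0$ for all finite $q$, by induction. Then $D(1)=0$ gives $c_\infty=0$. This is (ii). For (i) we use Davenport's theorem \cite{D} that, for every real $x$,
\[
\sum_{k=1}^\infty\frac{\mu(k)}{k}\,((kx))=-\frac{\sin2\pi x}{\pi},
\]
where $\mu$ is the M\"obius function. Since $A(kn)=0$ for all $k$, it gives $\sum\nu(\theta)\sin2\pi n\theta=0$. In other words,
\[
\sum_\theta\bigl(\nu(\theta)-\nu(1-\theta)\bigr)e(n\theta)=0\qquad\text{for all }n\in\N.
\]
The sequences $e(n\theta)$, for distinct $\theta\in(0,1)$, are linearly independent, so (i) follows.
\end{proof}

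In particular, the sequence $\fl{n\alpha_1}+\fl{n\alpha_2}$ fails to determine the unordered pair $\alpha_1,\alpha_2\in[0,1)$ exactly when $\alpha_1+\alpha_2=1$ and $\operatorname{den}\alpha_1\notin\{2,3,4,6\}$. This is the condition asked for in the comment to Bonus Problem 3.49 of \cite{GKP}.

\section{Open questions}

We have not given a complete list of the solutions of Problem \ref{prob}, and Theorem \ref{main2} indicates that one should not expect a usable one. Two parts of the problem may still have a clean answer. The first is to describe all representations of depth $d+1$ of an independent sequence of depth $d\ge2$. For $d=1$ and positive multipliers, this is contained in Theorem \ref{depthone}. The second is to find all coincidences in which the partial products on each side satisfy just one linear relation over $\Q$. It would also be interesting to have an effective form of Theorem \ref{main1}: for distinct independent vectors of the same depth with algebraic entries, how large can the first $n$ with $F_\alpha(n)\ne F_\beta(n)$ be, in terms of the depth, degrees and heights?

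\end{document}
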